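\documentclass[aps,twocolumn,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\B{{\cal B}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{\boldmath A sum rule for the charge of the light $U$ boson in grand-unified theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a grand-unified theory a light, vectorially coupled gauge boson $U$ acts on ordinary particles through $Q_U=Q-\lambda\,(B-L)$. The value in use, $\lambda=5/(4\cos^2\theta)\simeq1.64$, leaves out the mixing induced by split $SU(5)$ multiplets, which depends on unknown superheavy masses.

For minimal Higgs sectors these masses can be eliminated in favour of the measured gauge couplings. At one loop, and at the weak scale, $1/\lambda=1-2\sin^2\theta+2\alpha/(3\alpha_s)$. This is independent of the unified coupling, of the $X$ and $Y$ masses, of the number and masses of Higgs doublets and colour triplets, and of the overall scale of superpartners. Every other multiplet corrects the relation through an explicit index. With supersymmetry we obtain it to all orders, grand-unification thresholds included.

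With two-loop terms and the leptonic and hadronic vacuum polarizations, supersymmetric $SU(5)\times U(1)$ gives $Q_U\simeq Q-1.71\,(B-L)$ at low energy, and a missing-partner Higgs sector gives $\lambda\simeq1.74$. The ratio of the $e^+e^-$ and $\nu\bar\nu$ decay rates of the $U$ is then $0.115$ or $0.120$, instead of $0.102$.
\end{abstract}

\maketitle

\section{Introduction}

An extra $U(1)$ gauge symmetry may come with a light and weakly coupled spin-1 boson, the $U$ \cite{f80}. If the doublets breaking the electroweak symmetry all have the same gauge quantum numbers, its couplings to quarks and leptons become vectorial at small mass. Fayet showed \cite{f89,f16} that in an $SU(5)\times U(1)_F$ theory they are proportional to
\be
\label{old}
Q_U=Q-\lambda\,(B-L)\,,\qquad \lambda=\frac{5}{4\cos^2\theta}\,.
\ee
This gives $\lambda=2$ at the grand-unification scale, and $1.64$ with the low-energy $\sin^2\theta\simeq0.238$, a value retained in later work \cite{f18}. The number $\lambda$ fixes all ratios between the couplings of the $U$ to ordinary particles.

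Eq.~(\ref{old}) is a classical relation in which a running angle has been inserted. But loops of split multiplets mix two $U(1)$ gauge fields \cite{holdom,acq}, and a light Higgs doublet with a superheavy colour-triplet partner is enough for this \cite{amp}. For heavy $Z'$ bosons the effect has been evaluated by choosing a spectrum and a unification scale, and running the couplings down at one \cite{svz} or two loops \cite{twoloop}. The result then depends on these choices, and on thresholds which cannot be measured.

We shall see that, in a large class of theories, the unknown masses enter the mixing only through a combination already fixed by $\sin^2\theta$ and $\alpha_s$. The use of linear combinations of inverse couplings to isolate thresholds is taken from Hisano, Murayama and Yanagida \cite{hmy}, who determined the colour-triplet mass in this way. To our knowledge the resulting sum rule for $\lambda$, its all-order supersymmetric form and the low-energy values that follow are new.

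\section{\boldmath $Q_U$ beyond the classical approximation}

\subsection{A fourth gauge coupling}

We consider a renormalizable, perturbative theory whose gauge group contains $SU(5)\times U(1)_F$, and is broken at high energy to $SU(3)\times SU(2)\times U(1)_Y\times U(1)_F$. As in \cite{f89,f16}, $F=Y-\frac52(B-L)$ for ordinary particles. It equals $-\frac12$, $\frac32$ and $1$ for the ${\bf 10}$, $\bar{\bf 5}$ and ${\bf 5}_H$. For {\em all\,} fields we define
\be
\label{defB}
y=\frac Y2=Q-T_3\,,\qquad \B=\frac45\,y-\frac25\,F\,,
\ee
so that $\B$ extends $B-L$ to the whole spectrum. The electroweak v.e.v.'s have $\B=0$. The symmetry generated by $\B$ is broken only by a hidden-sector singlet, whose sole effect here is to make the $U$ massive.

With the couplings absorbed in the gauge fields, the kinetic terms read
\be
{\cal L}=-\frac1{16\pi}\,K({\cal F}_{\mu\nu},{\cal F}^{\mu\nu})\,,
\ee
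where $K$ is a symmetric bilinear form on the generators. With $T_c={\rm diag}(\frac12,-\frac12,0)$ a colour generator, we write
\be
\label{K}
\begin{aligned}
K(T_c,T_c)&=1/\alpha_3\,,\quad& K(T_3,T_3)&=1/\alpha_2\,,\\
K(y,y)&=1/\alpha'\,,& K(y,\B)&=\kappa\,.
\end{aligned}
\ee
Here $\alpha_3=\alpha_s$, $\alpha_2=\alpha/\sin^2\theta$ and $\alpha'=\alpha/\cos^2\theta$. The quantity $\kappa$ runs like a fourth inverse gauge coupling.

\subsection{\boldmath An exact expression for $\lambda$}

After electroweak breaking we write the neutral gauge fields as $Q\,a_\mu+\B\,b_\mu+T_3\,z_\mu$. The massive field $z$ is invariant under the gauge transformations generated by $Q$ and $\B$. It can thus mix with $a$ and $b$ only through their field strengths, with effects of relative order $q^2/m_Z^2$. The singlet has $Q=0$ and provides a mass term for $b$ alone.

Let $K_{QQ}$, $K_{Q\B}$ and $K_{\B\B}$ be the kinetic coefficients of $a$ and $b$ at momentum $q$, with all vacuum polarizations included. Inverting the $2\times2$ kinetic and mass operator, we find that the amplitude between conserved currents is proportional to
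\be
\label{amp}
\frac{J_Q^2}{q^2K_{QQ}}+
\frac{\left(J_\B-J_Q\,K_{Q\B}/K_{QQ}\right)^2}
{q^2\left(K_{\B\B}-K_{Q\B}^2/K_{QQ}\right)-m_0^2}\,,
\ee
with $m_0^2$ the coefficient of the mass term. The first term describes the photon. The second describes the $U$, with
\be
\label{pole}
\lambda=K_{QQ}/K_{Q\B}\qquad\hbox{at}\quad q^2=m_U^2\,.
\ee
At $q=0$ the Ward identities fix the vertices to be $Q$ and $\B$, and $K_{QQ}(0)=1/\alpha_0=137.036$. Therefore, to all orders in the small $m_U$ limit,
\be
\label{exact}
\boxed{\ \frac1\lambda=\alpha_0\,K_{Q\B}(0)\,.\ }
\ee

Above the weak scale $SU(2)$ invariance gives $K(T_3,\B)=0$. We may then define a running $\lambda$ by
\be
\label{run}
\frac1{\lambda(\mu)}=\alpha\,\kappa=\frac45\cos^2\theta-\frac25\,\alpha\,K(y,F)\,.
\ee
Eq.~(\ref{old}) corresponds to $K(y,F)=0$. A non-zero $K(y,F)$ can be removed from the kinetic terms by using an orthonormal field basis, as stressed in \cite{f16}, but it then reappears in the current.

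\section{\boldmath A sum rule for $\lambda$}

\subsection{An index for split multiplets}

Consider the combination of couplings
\be
\label{Delta}
\Delta=\kappa-\frac1{\alpha'}+\frac1{\alpha_2}-\frac2{3\alpha_3}\,.
\ee
A multiplet $R=(n_3,n_2)_y$ contributes to $K(S,S')$ in proportion to $\Tr_R(SS')$. It thus contributes to $\Delta$ in proportion to the index
\be
\label{index}
\begin{aligned}
t_R&=\Tr_R\left(y\B-y^2+T_3^2-\tfrac23\,T_c^2\right)\\
&=n_2n_3\,y\,(\B-y)+n_3\,S_2-\tfrac23\,n_2\,S_3\,.
\end{aligned}
\ee
Here $S_2=\frac12,\,2$ for a weak doublet or triplet, and $S_3=\frac12,\,\frac52,\,3$ for a colour triplet, sextet or octet. Conjugate multiplets have the same index.

The combination (\ref{Delta}) {\em vanishes for every $SU(5)$-invariant form} $K$. Indeed $y$ is a sum of commutators of $SU(5)$ generators, which commute with $F$, so that invariance implies $K(y,F)=0$. On $SU(5)$ itself $K$ is a multiple of the trace form. Hence
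\be
\left(\kappa,\frac1{\alpha'},\frac1{\alpha_2},\frac1{\alpha_3}\right)\propto\left(\frac43,\frac53,1,1\right),
\ee
and $\frac43-\frac53+1-\frac23=0$. This applies to the couplings above all thresholds. It also applies to the trace over a complete $SU(5)$ multiplet, whose indices therefore add up to zero, for any $F$.

Furthermore $t_R$ {\em vanishes separately\,} for the Higgs doublet, the colour triplet and the $(X,Y)$ bosons:
\be
\label{zeros}
\begin{aligned}
(1,2)_{1/2},&\ \ \B=0:& t&=-\tfrac12+\tfrac12=0\,,\\
(3,1)_{-1/3},&\ \ \B=-\tfrac23:& t&=\tfrac13-\tfrac13=0\,,\\
(3,2)_{-5/6},&\ \ \B=-\tfrac23:& t&=-\tfrac56+\tfrac32-\tfrac23=0\,.
\end{aligned}
\ee
A neutral colour octet has $t=-2$ and a neutral weak triplet $t=2$, so that gluons and $SU(2)$ gauge bosons cancel. Hidden-sector singlets have $t=0$. Other values are in Table~\ref{tab}.

\begin{table}[t]
\caption{\em The indices $t$ and $d$ of eqs.~(\ref{index}) and (\ref{d}). For the ${\bf 45}$ and ${\bf 75}$ we omit components already listed for the ${\bf 5}_H$ and ${\bf 24}$. Conjugates and singlets are also omitted.}
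\label{tab}
\begin{ruledtabular}
\begin{tabular}{cclrrr}
$SU(5)$&$F$&$(n_3,n_2)_y$&$\B$&$t$&$d$\\ \hline
${\bf 5}_H$&$1$&$(1,2)_{1/2}$&$0$&$0$&$1$\\
&&$(3,1)_{-1/3}$&$-2/3$&$0$&$-1$\\ \hline
${\bf 24}$&$0$&$(3,2)_{-5/6}$&$-2/3$&$0$&$0$\\
&&$(8,1)_0$&$0$&$-2$&$-5$\\
&&$(1,3)_0$&$0$&$2$&$5$\\ \hline
$\bar{\bf 5}$&$3/2$&$l\ \,(1,2)_{-1/2}$&$-1$&$1$&$1$\\
&&$\bar d\ (\bar3,1)_{1/3}$&$-1/3$&$-1$&$-1$\\ \hline
${\bf 10}$&$-1/2$&$q\ (3,2)_{1/6}$&$1/3$&$1$&$2$\\
&&$\bar u\ (\bar3,1)_{-2/3}$&$-1/3$&$-1$&$-3/2$\\
&&$\bar e\ (1,1)_{1}$&$1$&$0$&$-1/2$\\ \hline
${\bf 15}$&$-3$&$(1,3)_1$&$2$&$5$&$7/2$\\
&&$(3,2)_{1/6}$&$4/3$&$2$&$2$\\
&&$(6,1)_{-2/3}$&$2/3$&$-7$&$-11/2$\\ \hline
${\bf 45}$&$1$&$(3,3)_{-1/3}$&$-2/3$&$6$&$12$\\
&&$(\bar3,1)_{4/3}$&$2/3$&$-3$&$-7/2$\\
&&$(\bar3,2)_{-7/6}$&$-4/3$&$2$&$-2$\\
&&$(\bar6,1)_{-1/3}$&$-2/3$&$-1$&$-9/2$\\
&&$(8,2)_{1/2}$&$0$&$-4$&$-2$\\ \hline
${\bf 75}$&$0$&$(8,3)_0$&$0$&$10$&$25$\\
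&&$(3,1)_{5/3}$&$4/3$&$-2$&$-5$\\
&&$(6,2)_{5/6}$&$2/3$&$-2$&$-5$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Elimination of the superheavy masses}

The one-loop $\overline{\rm MS}$ couplings at a scale $\mu$ are related to those at a scale $\Lambda$ above all masses by \cite{wh}
\be
\label{wh}
\begin{aligned}
2\pi K(S,S')\big|_\mu={}&2\pi K(S,S')\big|_\Lambda-\tfrac16\,\Tr_V(SS')\\
&+\sum_R\eta_R\,\Tr_R(SS')\,\ln\frac{\Lambda}{\max(M_R,\mu)}\,.
\end{aligned}
\ee
Here $\eta=\frac16$ for a real scalar and $\frac23$ for a Weyl fermion. For a real gauge boson $\eta=-\frac{11}3$ if it is massless, and $-\frac72$, Goldstone boson included, if it is massive. Complex bosons count twice. The trace $\Tr_V$ runs over the gauge bosons heavier than $\mu$.

We take $\mu$ near the weak scale, with the standard model fields as the only light ones having strong or electroweak charges, and form the combination (\ref{Delta}). The term at $\Lambda$ drops out by $SU(5)$ invariance. So does $\Tr_V$, since the indices add up to zero both for all gauge bosons and for the massless ones. The light fields do not contribute, as the families are complete and the doublet has $t=0$. Finally $\sum\eta_Rt_R=0$ over the whole spectrum, which removes $\Lambda$. For an {\em arbitrary\,} spectrum we are left with
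\be
\label{master}
\boxed{\ \Delta=-\frac1{2\pi}\sum_{R\ {\rm heavy}}\eta_R\,t_R\,\ln M_R\,,\ }
\ee
which depends only on ratios of masses.

Let us call a spectrum {\em minimal\,} if its heavy fields are
\begin{itemize}
\item the $X$ and $Y$ bosons, or fields with the same charges;
\item doublets and colour triplets from quintuplets with $F=1$, or their conjugates;
\item degenerate pairs $(8,1)_0+(1,3)_0$ of equal spin;
\item degenerate $SU(5)$ multiplets, and singlets.
\end{itemize}
Their numbers and masses are arbitrary. For such a spectrum (\ref{zeros}) and (\ref{master}) give $\Delta=0$. Multiplying (\ref{Delta}) by $\alpha$ we obtain the sum rule
\be
\label{sum}
\boxed{\ \frac1{\lambda(\mu)}=1-2\sin^2\theta+\frac23\,\frac{\alpha}{\alpha_s}\,.\ }
\ee

The supersymmetric $SU(5)$ theory is minimal in this sense, up to the gluino-wino splitting and the sfermion splittings within $SU(5)$ multiplets, which we include below. The higgsinos, the heavy doublet, the gauginos and the sfermions may lie at four unrelated scales.

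For $\sin^2\theta=\alpha/\alpha_s=\frac38$, eq.~(\ref{sum}) returns $\lambda=2$. As a further check, the one-loop coefficients for the four terms in (\ref{Delta}) are $(\frac{16}3,\frac{41}6,-\frac{19}6,-7)$ in the standard model and $(8,11,1,-3)$ with supersymmetry (see \cite{svz} for the first two). Both sets leave $\Delta$ constant.

\subsection{Uniqueness and meaning of the sum rule}

Suppose that a relation $\kappa=c_1/\alpha'+c_2/\alpha_2+c_3/\alpha_3$ holds for all values of the unified coupling, of $M_X$ and of the triplet mass $M_T$. By (\ref{wh}) it must be obeyed by the traces over the ${\bf 5}_H$, the $(X,Y)$ and the triplet, hence also over the doublet. This requires
\be
\begin{gathered}
c_1+c_2=0\,,\qquad \tfrac13c_1+\tfrac12c_3=\tfrac23\,,\\
\tfrac{25}6c_1+\tfrac32c_2+c_3=\tfrac{10}3\,.
\end{gathered}
\ee
The only solution is $(1,-1,\frac23)$, i.e.~(\ref{sum}).

From (\ref{defB}) we may also write
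\be
\label{D}
\begin{aligned}
\Delta&=\tfrac25\,[\,D-K(y,F)\,]\,,\\
D&=\frac5{2\alpha_2}-\frac5{3\alpha_3}-\frac1{2\alpha'}
=\frac3\alpha\left(\sin^2\theta-\frac16-\frac{5\alpha}{9\alpha_s}\right).
\end{aligned}
\ee
Up to a factor $\frac56$, $D$ is the combination that measures $\ln M_T$ in \cite{hmy}. The sum rule states that the mixing $K(y,F)$ {\em is equal to\,} $D$. For a minimal spectrum, eq.~(\ref{old}) would thus hold only if $\sin^2\theta$ had the value $\frac16+\frac{5\alpha}{9\alpha_s}\simeq0.20$ obtained without Higgs loops \cite{gqw}, which experiment excludes.

We use the $\overline{\rm MS}$ couplings of \cite{mr} at $\mu_0=173.1$ GeV, namely $g'=0.358539$, $g=0.647660$ and $g_3=1.163624$. They give
\be
\label{inputs}
\frac1{\alpha'}=97.755\,,\quad\frac1{\alpha_2}=29.958\,,\quad\frac1{\alpha_3}=9.281\,,
\ee
so that $D=10.55$ and
\be
\label{kappa0}
\kappa(\mu_0)=73.98+\Delta(\mu_0)\,.
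\ee
The uncertainty is about $0.05$, mostly from $\delta\alpha_s(m_Z)\simeq0.001$. The classical relation would give $4/(5\alpha')=78.20$.

\section{The sum rule at higher orders}

\subsection{All orders with supersymmetry}

Two known results are needed. First, the real parts $K_h$ of the holomorphic couplings are given to all orders of perturbation theory by the one-loop logarithms, thresholds included. The masses in these logarithms are the bare ones $M^0_R$, read from the superpotential and the bare v.e.v.'s \cite{sv,kl,shifman}.

Second, at scales between the soft masses and the supersymmetric ones, the canonical couplings obey \cite{sv,kl,ahm}
\be
\label{nsvz}
\begin{aligned}
2\pi K(S,S')=2\pi K_h(S,S')&-\sum_{a=2,3}\Tr_{{\rm adj}\,a}(SS')\,\ln\alpha_a\\
&-\sum_i\Tr_i(SS')\,\ln\det Z_i\,.
\end{aligned}
\ee
The off-diagonal abelian case is given in \cite{bg}. The family matrix $Z_i(\mu)$ multiplies the kinetic terms of the light chiral multiplets of type $i$, and equals 1 at the cut-off. Eq.~(\ref{nsvz}) holds in the NSVZ scheme, which agrees with $\overline{\rm DR}$ at two-loop accuracy.

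We apply this to $SU(5)\times U(1)_F$ and form $\Delta$, which replaces each trace by an index. The massive vector multiplets, the Higgs doublets and $\bar e$ drop out. A chiral multiplet has $\eta=1$, and Table~\ref{tab} gives
\be
\label{all}
\boxed{
\begin{aligned}
\ 2\pi\Delta={}&\ln\left[\frac{\alpha_3^2}{\alpha_2^2}\ \frac{\det(Z_{\bar u}Z_{\bar d})}{\det(Z_qZ_l)}\right]\ \\
&-\sum_{\rm heavy\ chiral}t_R\,\ln|M^0_R|\,.
\end{aligned}}
\ee

Let $SU(5)$ be broken by one adjoint, with superpotential $\frac m2\Tr\Sigma^2+\frac f3\Tr\Sigma^3$. Its v.e.v.\ is $(m/f)\,{\rm diag}(2,2,2,-3,-3)$. The bare masses $m+2f\langle\Sigma\rangle_{ii}$ of its octet and triplet are $5m$ and $-5m$, and their contributions cancel. {\em The second line of (\ref{all}) then vanishes exactly.} This remains so for any number of Higgs quintuplets with arbitrary couplings to $\Sigma$, and for any extra multiplets with $SU(5)$-invariant bare masses. The heavy masses survive only within the $Z_i$, at two loops and beyond.

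\subsection{Size of the two-loop terms}

To leading order
\be
\frac{d\ln Z_i}{d\ln\mu}=\sum_a\frac{C_a(i)\,\alpha_a}{\pi}-\frac{\gamma_i}{8\pi^2}\,,
\ee
with $C_a$ the quadratic Casimirs ($y^2$ for hypercharge). We keep the Yukawa couplings $h_t,h_b,h_\tau$, for which $\gamma_q=h_t^2+h_b^2$, $\gamma_{\bar u}=2h_t^2$, $\gamma_{\bar d}=2h_b^2$ and $\gamma_l=h_\tau^2$. Summing over three families,
\be
\label{tC}
\sum_it_i\,C_a(i)=-4\,,\ \ \tfrac92\,,\ \ -\tfrac56\quad\hbox{for}\ \ \alpha_3,\ \alpha_2,\ \alpha'\,.
\ee
At a common superpartner mass $M_S$, eq.~(\ref{all}) becomes
\be
\label{two}
\begin{aligned}
2\pi\Delta(M_S)&=2\ln(\alpha_3/\alpha_2)-J+I\,,\\
J&=\frac1\pi\int_{M_S}^{M_X}\!\left(4\alpha_3-\tfrac92\alpha_2+\tfrac56\alpha'\right)d\ln\mu\,,\\
I&=\frac1{8\pi^2}\int_{M_S}^{M_X}\!\left(h_t^2+h_b^2-h_\tau^2\right)d\ln\mu\,.
\end{aligned}
\ee
The integrand of $J$ vanishes for unified couplings, so that $J$ is insensitive to $M_X$. The conversion to $\overline{\rm MS}$ shifts $K$ by a multiple of the trace over the massless gauge bosons, and leaves $\Delta$ unchanged.

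Take $M_S=3$ TeV, with no intermediate threshold. One-loop running from (\ref{inputs}) gives $(1/\alpha',1/\alpha_2,1/\alpha_3)=(94.65,\,31.40,\,12.46)$ at $M_S$, and $(44.8,\,26.86,\,26.06)$ at $7\times10^{15}$ GeV. Then $2\ln(\alpha_3/\alpha_2)=1.85$, and
\be
J=\frac83\ln\frac{26.06}{12.46}-9\ln\frac{31.40}{26.86}+\frac5{33}\ln\frac{94.65}{44.8}=0.68\,.
\ee
The integral $I$ is $0.36$ times the average of $h_t^2+h_b^2-h_\tau^2$. We take $I=0.2\pm0.2$, so that $\Delta(M_S)=0.22\pm0.03$.

Below $M_S$ we use the general two-loop equations \cite{mv,acq}, neglecting the small $U$ coupling. The coefficient of $\alpha_a$ in $-8\pi^2dK(S,S')/d\ln\mu$ is
\be
2\,\Tr_f(SS'C_a)+4\,\Tr_s(SS'C_a)+k_a\,\Tr_{{\rm adj}\,a}(SS')\,.
\ee
The first two traces run over Weyl fermions and complex scalars. In terms of their total Dynkin indices, $k_a=\frac{10}3S_a(f)+\frac23S_a(s)-\frac{34}3C_a({\rm adj})$, so that $k_2=-\frac73$ and $k_3=-14$. The top quark adds a term $-(h_t^2/4\pi)(\Tr_q+2\Tr_{\bar u})(SS')$. With (\ref{tC}) we get
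\be
\frac{d\Delta}{d\ln\mu}=-\frac1{8\pi^2}\left(20\,\alpha_3+\frac{13}3\,\alpha_2-\frac53\,\alpha'+\frac{h_t^2}{4\pi}\right).
\ee
This adds $0.07$ between 3 TeV and $\mu_0$. The total is $0.29$, and the same steps give $0.27$ and $0.34$ for $M_S=1$ and 100 TeV.

The superpartner splittings follow from (\ref{master}). Altogether
\be
\label{Dsusy}
\Delta(\mu_0)=0.29\pm0.10+\frac2{3\pi}\ln\frac{M_{\tilde g}}{M_{\tilde w}}+\frac1{2\pi}\ln r\,,
\ee
where $r$ is the sfermion mass ratio $m_{\bar u}m_{\bar d}/(m_qm_l)$, geometrically averaged over families. The error is an estimate, meant to cover $I$, this range of $M_S$ and higher orders. The two-loop terms change $\kappa$ by only $0.4\,\%$.

\section{\boldmath The low-energy value of $\lambda$}

\subsection{Leptonic and hadronic polarizations}

To use (\ref{exact}) we still need $\delta=K_{Q\B}(0)-\kappa(\mu_0)$. The $W$ and the Higgs doublet have $\B=0$ and do not contribute at one loop. The fermion terms are those in the running of $1/\alpha$ \cite{erler}, with $Q^2$ replaced by $Q\B$.

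The charged leptons, with $Q\B=1$, give
\be
\delta_{\rm lep}=\frac2{3\pi}\sum_{e,\mu,\tau}\ln\frac{\mu_0}{m_l}=5.244\,.
\ee
The two-loop QED term, $\frac{\alpha}{4\pi^2}\sum_l\,[\ln(\mu_0^2/m_l^2)+\frac{15}4]$, adds $0.011$.

A heavy quark of $\overline{\rm MS}$ mass $m_q$ contributes $Q_q\ell_q/3\pi$, where
\be
\ell_q=\int_{m_q^2}^{\mu_0^2}\left(1+\frac{\alpha_s}\pi\right)d\ln\mu^2+\frac{13}{12}\,\frac{\alpha_s(m_q)}\pi\,.
\ee
For $c$, $b$ and $t$ we take $m_q=1.27$, $4.18$ and $163.5$ GeV, with $\alpha_s(m_q)=0.38$, $0.225$ and $0.109$. Then $\ell_q=10.60$, $7.91$ and $0.16$, for a total contribution of $0.481$.

Light quarks cannot be treated perturbatively, but their effect is small. Their electromagnetic current $j^3+j^8/\sqrt3$ is a flavour octet, and their baryonic current $\frac23j^0$ is a singlet. (The charges in $j^0$ and $j^8$ are $(1,1,1)/2$ and $(1,1,-2)/2\sqrt3$.) The mixed correlator is thus finite, and vanishes for equal quark masses. With isospin symmetry it contributes
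\be
\delta_{uds}=\frac{8\pi}{3\sqrt3}\ \bar\Pi^{08}(\infty)\simeq0.034\,.
\ee
We have used the lattice result $\bar\Pi^{08}\simeq0.007$ for the subtracted correlator at large spacelike momentum \cite{ce}, normalized so that $\Delta\alpha_{\rm had}=4\pi\alpha\,\bar\Pi^{\gamma\gamma}$. This whole term changes $\lambda$ by less than $0.001$.

The sum is $\delta=5.77$, with an estimated error of $0.02$. From (\ref{exact}) and (\ref{kappa0}),
\be
\label{final}
\boxed{\ \lambda=\frac{137.036}{79.75\pm0.06+\Delta(\mu_0)}\,.\ }
\ee
The one-loop sum rule $\Delta=0$ corresponds to $\lambda=1.718$.

\subsection{Supersymmetric theories}

For $SU(5)$ broken by one adjoint, (\ref{Dsusy}) gives
\be
\label{lsusy}
\boxed{\ \lambda=1.712(3)-0.0045\,\ln\frac{M_{\tilde g}}{M_{\tilde w}}-0.0034\,\ln r\,.\ }
\ee
Thus $Q_U\simeq Q-1.71\,(B-L)$. Even with $M_{\tilde g}/M_{\tilde w}=10$ and $r=5$, $\lambda$ only decreases to $1.696$.

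In the missing-partner model \cite{mp} the adjoint is replaced by a ${\bf 75}$. The bare masses of its $(8,3)$, $(3,1)$, $(6,2)$ and $(8,1)$ components are in the ratios $1:\frac45:\frac25:\frac15$ \cite{hy}. The ${\bf 50}$'s, taken degenerate apart from their colour triplets of index zero, do not contribute. Counting the conjugates of $(3,1)$ and $(6,2)$, the second line of (\ref{all}) equals
\be
2\ln\tfrac15+4\ln\tfrac45+4\ln\tfrac25=\ln(2^{12}/5^{10})=-7.78\,.
\ee
As the ${\bf 75}$ has $F=0$ and does not affect $K(y,F)$, this can be checked through (\ref{D}) against its known contribution to $D$ \cite{hy}, which gives $-\frac45\ln(1.7\times10^4)=-7.8$. It lowers $\Delta$ by $1.24$, so that
\be
\lambda\simeq1.74\qquad\hbox{(missing partner)}\,.
\ee

\subsection{Other ways of unifying the couplings}

Any viable spectrum must produce the measured $D=10.55$. At one loop a multiplet contributes to $D$ through
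\be
\label{d}
d_R=\Tr_R\left(\tfrac52\,T_3^2-\tfrac53\,T_c^2-\tfrac12\,y^2\right).
\ee
Like $t$, this index vanishes for complete multiplets, for the $(X,Y)$ and for octet-triplet pairs.

Suppose that $D$ is produced by bringing below a common superheavy mass $M$ any set of scalars or fermions of Table~\ref{tab} with $d_R>0$, the ordinary doublet included. By (\ref{wh}),
\be
D=\sum_R w_R\,d_R\,,\qquad\Delta=\sum_R w_R\,t_R\,,
\ee
with positive weights $w_R=(\eta_R/2\pi)\ln[M/\max(M_R,\mu_0)]$. Every entry of the table with $d>0$ satisfies $0\le t\le\frac{10}7d$. Hence $0\le\Delta\le\frac{10}7D\simeq15.1$ and, at this order,
\be
1.44\le\lambda\le1.72\,,
\ee
whatever the numbers and masses of these fields. The largest value is reached only if they are all Higgs doublets or higgsinos. A protophobic boson \cite{feng}, with $\lambda\simeq1$, would need $\Delta\simeq57$.

A different case of interest has a single scalar ${\bf 5}_H$, all other split multiplets having $F=0$. Unification with light adjoint fermions \cite{bs} is an example. Then (\ref{wh}) gives $K(y,F)=\ln(M_T/\mu_0)/6\pi$, and
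\be
\frac1{\lambda\alpha_0}=78.20+5.77-\frac1{15\pi}\ln\frac{M_T}{\mu_0}\,.
\ee
For $M_T$ between $10^{12}$ and $10^{16}$ GeV we find $\lambda=1.641$ to $1.645$. The value of \cite{f16} is thus numerically accurate for this non-supersymmetric class.

No value holds for all spectra, since $t_R$ is linear in $F$ and split multiplets with large $F$ can give any $\Delta$. Non-renormalizable operators, which we have excluded, can also contribute. The operator $\Tr(\Sigma G^{\mu\nu}G_{\mu\nu})$, built from the $SU(5)$ field strength, shifts $(\kappa,1/\alpha',1/\alpha_2,1/\alpha_3)$ by $(-\frac43,-\frac53,-3,2)\,x$, and thus $\Delta$ by $-4x$. An operator coupling $\Tr(\Sigma G^{\mu\nu})$ to the $U(1)_F$ field strength would shift $K(y,F)$ directly.

\section{\boldmath Consequences for $U$ searches}

The couplings of the $U$ to ordinary particles satisfy
\be
\frac{f_p}{f_n}=\frac{f_e}{f_\nu}=1-\frac1\lambda\,.
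\ee
For $m_U\gg m_e$ and three left-handed neutrinos, the decay rates of \cite{f16} give $\Gamma_{ee}/\Gamma_{\nu\bar\nu}=\frac23(f_e/f_\nu)^2$. With degenerate superpartners we obtain
\be
\begin{array}{lccc}
&\lambda&\ f_p/f_n\ &\Gamma_{ee}/\Gamma_{\nu\bar\nu}\\[1mm]
\hbox{eq.~(\ref{old})}&1.64&0.390&0.102\\
\hbox{supersymmetry, }{\bf 24}\ &1.71&0.416&0.115\\
\hbox{supersymmetry, }{\bf 75}&1.74&0.425&0.120
\end{array}
\ee
These ratios do not depend on the strength of the new force.

They use the couplings at $q^2=0$, and the correction for finite $m_U$ is simple. Charged leptons have $Q=\B$, so that their loops cancel in $K_{QQ}-K_{Q\B}$. Well below the hadronic threshold, (\ref{pole}) then shows that $1-1/\lambda$ varies like the effective $\alpha(m_U^2)$. For $m_e\ll m_U\lesssim100$ MeV its real part is multiplied by
\be
1+\frac{\alpha_0}{3\pi}\left(\ln\frac{m_U^2}{m_e^2}-\frac53\right),
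\ee
an increase of $0.4\,\%$ at 17 MeV and $0.7\,\%$ at 100 MeV.

Equivalence Principle tests use neutral bodies, and their limits on the coefficient of $B-L$ \cite{f18} are unaffected.

The derivation of (\ref{master}) did not require the $U(1)_F$ coupling to be small. It therefore also applies to a heavy $Z'$ coupled to $g_Yy+g_{BL}(B-L)$, for which $g_Y/g_{BL}=-\alpha'\kappa$ \cite{svz}. All minimal spectra give $g_Y/g_{BL}\simeq-0.76$ at the weak scale, in place of the classical $-\frac45$.

\section{Conclusions}

\noindent{\em $\lambda$ as a fourth gauge coupling}

\vspace{2mm}
The ratio between the $B-L$ and $Q$ couplings of a light $U$ is determined, to all orders, by one mixed kinetic coefficient. This coefficient must unify with the three usual inverse couplings. For any spectrum, its one-loop value follows from the measured couplings and from the indices $t_R$ of the heavy multiplets.

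\vspace{3mm}
\noindent{\em A relation free of superheavy masses}

\vspace{2mm}
The index vanishes for Higgs doublets, colour triplets and the $X$ and $Y$ bosons. For minimal spectra this gives $1/\lambda=1-2\sin^2\theta+2\alpha/(3\alpha_s)$, the only linear relation between the inverse couplings with this property. With supersymmetry its corrections are given to all orders by (\ref{all}).

\vspace{3mm}
\noindent{\em $Q_U$ as a probe of the unified spectrum}

\vspace{2mm}
At low energy $\lambda\simeq1.71$ in supersymmetric $SU(5)\times U(1)_F$ with an adjoint, and $1.74$ with a ${\bf 75}$. It stays near $1.64$ if unification is due to multiplets with $F=0$. Should a $U$ boson be found, a measurement of $f_p/f_n$ or $f_e/f_\nu$ to better than one percent would distinguish between these possibilities.

\end{document}
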